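\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title{A short proof that the preduals of $\ell_1$ are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freeman, Odell and Schlumprecht showed that every Banach space $X$ with
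separable dual is isomorphic to a subspace of an $\cL_\infty$ space with dual
isomorphic to $\ell_1$. We give a short proof which uses neither the
Bourgain--Delbaen construction nor Zippin's embedding theorem. The superspace
is a quotient of $C(K)$ for a countable compact $K$. The refinements on total
incomparability and on reflexive subspaces then follow by a pull-back, using a
Bourgain--Delbaen space which does not depend on $X$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

In 2009 D.~Freeman, E.~Odell and Th.~Schlumprecht \cite{FOS} proved that
separability of the dual is the only restriction on the subspaces of isomorphic
preduals of $\ell_1$. That such preduals can be very far from $c_0$ was known
from the examples of J.~Bourgain and F.~Delbaen \cite{BD} and of S.~Argyros and
R.~Haydon \cite{AH}. Our purpose is to give an elementary proof of the main
result of \cite{FOS}.

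\begin{thmA}
Every Banach space $X$ with separable dual is isomorphic to a subspace of an
$\cL_\infty$ space $Y$ for which $Y^*$ is isomorphic to $\ell_1$.
\end{thmA}

We also prove the two refinements obtained there. Two spaces are {\em totally
incomparable} if they have no isomorphic infinite dimensional subspaces. A space
is {\em somewhat reflexive} if each of its infinite dimensional subspaces has an
infinite dimensional reflexive subspace.

\begin{thmB}
Suppose that $X^*$ is separable, and that $U$ is a separable space which does
not contain $\ell_1$ and is totally incomparable with $X$. Then the superspace
in Theorem~A can be taken totally incomparable with $U$.
\end{thmB}

\begin{thmC}
For separable reflexive $X$, the superspace in Theorem~A can be taken somewhat
reflexive. If $U$ is as in Theorem~B, it can at the same time be taken totally
incomparable with $U$.
\end{thmC}

In \cite{FOS} the dual of $U$ is assumed to be separable, which implies our
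assumption on $U$.

The proof of Theorem~A in \cite{FOS} is the only earlier one we know. It starts
from M.~Zippin's theorem \cite{Z2} that $X$ embeds into a space with a shrinking
basis (see \cite{GMS,S} for other proofs). It then builds a norming set whose
members decompose recursively along a compact family of finite sets, and codes
these decompositions into a Bourgain--Delbaen space.

None of these steps occurs in our proof of Theorem~A. We start from an older
and easier result of Zippin \cite{Z1}: a space with separable dual lies close to
a space of continuous functions on a countable compact set. The form we need,
for a given subspace $X$ of $C(\Delta)$, is due to P.~H\'ajek, Th.~Schlumprecht
and A.~Zs\'ak \cite[Corollary 5.2]{HSZ}. Those papers also bound the size of the
compact set by means of the Szlenk index. We need no such bound, and prove the
lemma in a few lines. Applying it with smaller and smaller errors gives
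subalgebras $A_0\subset A_1\subset\cdots$ of $C(\Delta)$ such that $X$ lies in
the range of
\[
T:\Big(\bigoplus_{n\ge0}A_n\Big)_{c_0}\to C(\Delta),\qquad
(a_n)\mapsto\sum_{n\ge0}\theta^na_n .
\]
The space $Y$ is the quotient of the $c_0$-sum by $\ker T$. The main observation
is that $Y^*$ is an eigenspace of a backward shift on $\ell_1$, and that a
Neumann series identifies this eigenspace with the kernel of the shift.

Section~\ref{S:2} computes $Y^*$, Section~\ref{S:3} proves the approximation
lemma, and Section~\ref{S:4} combines the two to give Theorem~A. Theorems~B
and~C are deduced in Section~\ref{S:5}.

Banach spaces are real, subspaces are closed, and $B_X$ is the unit ball of $X$.
The Cantor set is $\Delta=\{0,1\}^\N$. The proof of Theorem~A uses three
classical facts. Every separable Banach space is isometric to a subspace of
$C(\Delta)$, and of $C[0,1]$. If $K$ is countable and compact, then
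$C(K)^*=\ell_1(K)$. Finally, a space whose dual is isomorphic to $\ell_1$ is an
$\cL_\infty$ space \cite[Theorem III]{LR}, so we only ever need to identify
duals. Section~\ref{S:5} also uses standard facts on basic sequences and finite
dimensional decompositions (FDDs) from \cite[Chapter 1]{LT}.

\section{Framework of the quotient construction}\label{S:2}

\begin{defn}\label{D:tower}
A {\em tower} consists of countable compact metrizable spaces $K_n$ and
continuous surjections $q_n:\Delta\to K_n$ and $p_n:K_{n+1}\to K_n$, for
$n\ge0$, such that $q_n=p_n\circ q_{n+1}$.
\end{defn}

Given a tower, let $A_n=\{g\circ q_n:g\in C(K_n)\}$. This is a subspace of
$C(\Delta)$ isometric to $C(K_n)$, and $A_n\subset A_{n+1}$. For $0<\theta<1$
put
\begin{equation}\label{E:Y}
W=\Big(\bigoplus_{n\ge0}A_n\Big)_{c_0},\qquad
Ta=\sum_{n\ge0}\theta^na_n\quad(a=(a_n)\in W),\qquad Y=W/\ker T .
\end{equation}
The operator $T:W\to C(\Delta)$ has norm at most $(1-\theta)^{-1}$.

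\begin{prop}\label{P:dual}
$Y^*$ is $2\frac{1+\theta}{1-\theta}$-isomorphic to $\ell_1(J)$ for a countable
set $J$.
\end{prop}

\begin{proof}
Since the $A_n$ increase, the shift $V(a_0,a_1,\dots)=(0,a_0,a_1,\dots)$ acts on
$W$. We claim that
\begin{equation}\label{E:ker}
\ker T=(V-\theta\,\Id)W .
\end{equation}
One inclusion follows from $TV=\theta T$. For the other, let $Ta=0$ and put
\[
b_n=\sum_{k>n}\theta^{k-n-1}a_k=-\sum_{k\le n}\theta^{k-n-1}a_k .
\]
The first expression shows that $\|b_n\|\to0$, and the second that $b_n\in A_n$.
Thus $b\in W$. Since $-\theta b_0=a_0$ and $b_{n-1}-\theta b_n=a_n$ for $n\ge1$,
we have $Vb-\theta b=a$.

Let $K$ be the disjoint union of the $K_n$. Then $W^*=\ell_1(K)$, and $R=V^*$
acts on the unit vectors by
\[
Re_t=0\quad(t\in K_0),\qquad Re_t=e_{p_n(t)}\quad(t\in K_{n+1}).
\]
By \eqref{E:ker}, $Y^*=(\ker T)^\perp=\ker(R-\theta\,\Id)$.

For each $n$ and $t\in K_n$ choose $\tau(t)\in K_{n+1}$ with $p_n(\tau(t))=t$.
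No continuity is required of $\tau$. The formula $Se_t=e_{\tau(t)}$ defines an
isometry of $\ell_1(K)$ onto $\ell_1(\tau(K))$ with $RS=\Id$. Hence
\[
R-\theta\,\Id=R(\Id-\theta S).
\]
The operator $\Id-\theta S$ has norm at most $1+\theta$ and has an inverse of
norm at most $(1-\theta)^{-1}$. By the last identity it maps $Y^*$ onto
$\ker R$.

Finally, let $J=K\setminus\tau(K)$. The operator $\Id-SR$ is a projection onto
$\ker R$, of norm at most $2$, with kernel $\ell_1(\tau(K))$. So it maps
$\ell_1(J)$ bijectively onto $\ker R$. The inverse map is restriction to $J$,
which has norm at most $1$.
\end{proof}

\begin{rem}
Identified with the range of $T$, the space $Y$ is an approximation space of the
kind studied in \cite{Pi}. Putting a new norm on a linear subspace of
$C(\Delta)$ containing $X$ is also the plan of \cite{Z2} and \cite{GMS}, and is
related to the interpolation method of \cite{DFJP}. Proposition~\ref{P:dual} was
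suggested by the duality between little Lipschitz spaces and Lipschitz-free
spaces \cite{K}, together with the fact that free spaces over infinite separable
ultrametric spaces are isomorphic to $\ell_1$ \cite{CD}. These results are not
used here.
\end{rem}

\section{Approximation on countable compact spaces}\label{S:3}

The first lemma adapts a familiar device for writing a piecewise continuous
function as a pointwise eventually constant limit of continuous functions
(compare \cite{CL}).

\begin{lem}\label{L:cover}
Let $F_1,F_2,\dots$ be closed sets which cover $\Delta$. There is a continuous
map $h=(h_k)_{k\ge1}:\Delta\to\N^\N$ with countable range, each of whose fibers
is contained in some $F_j$.
\end{lem}

\begin{proof}
Let $[t]_k$ be the set of points of $\Delta$ with the same first $k$ digits as
$t$, and put
\[
h_k(t)=\min\{j:F_j\cap[t]_k\ne\emptyset\}.
\]
Each $h_k$ is locally constant, so $h$ is continuous. For fixed $t$ the sequence
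$(h_k(t))_k$ is nondecreasing, and it is bounded by any $i$ with $t\in F_i$.
Hence it is eventually equal to some $j$. The closed set $F_j$ then meets every
neighborhood of $t$, so $t\in F_j$. As $j$ depends only on $h(t)$, the whole
fiber through $t$ lies in $F_j$. The range is countable because there are only
countably many eventually constant sequences of integers.
\end{proof}

\begin{lem}[cf.\ \cite{Z1,HSZ}]\label{L:approx}
Let $X$ be a subspace of $C(\Delta)$ with separable dual, and let $\delta>0$.
There is a continuous map $h$ of $\Delta$ onto a countable compact metrizable
space $L$ such that for every $x\in B_X$ some $g\in B_{C(L)}$ satisfies
$\|x-g\circ h\|\le\delta$.
\end{lem}

\begin{proof}
Let $(x_j^*)$ be norm dense in $X^*$. The sets
\[
F_j=\{t\in\Delta:|x(t)-x_j^*(x)|\le\delta/3\text{ for all }x\in B_X\}
\]
are closed. They cover $\Delta$, because evaluation at $t$ belongs to $X^*$.
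Take $h$ from Lemma~\ref{L:cover} and let $L=h(\Delta)$.

Fix $x\in B_X$. If $h(s)=h(t)$, then $|x(s)-x(t)|\le2\delta/3$. Thus the compact
set $\{(s,t):|x(s)-x(t)|\ge\delta\}$ is covered by the open sets
$\{(s,t):h_k(s)\ne h_k(t)\}$, and so by those with $k\le m$ for some $m$. This
means that $x$ oscillates by at most $\delta$ on each level set of
$(h_1,\dots,h_m)$. On each level set, replace $x$ by one of the values it takes
there. The resulting function is within $\delta$ of $x$. It has the form
$g\circ h$, where $|g|\le1$ and $g$ depends only on the first $m$ coordinates,
so that $g$ is continuous.
\end{proof}

\section{The proof of Theorem A}\label{S:4}

Let $X^*$ be separable. Enlarging $X$ if necessary, we may assume that it is an
infinite dimensional subspace of $C(\Delta)$. Fix $0<\theta\le1/2$. For $n\ge0$
let $h^{(n)}$ be given by Lemma~\ref{L:approx} with $\delta=\theta^{2n+2}$. Put
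\[
q_n=(h^{(0)},\dots,h^{(n)}),\qquad K_n=q_n(\Delta),
\]
and let $p_n:K_{n+1}\to K_n$ delete the last component. This is a tower. Let
$W$, $T$ and $Y$ be as in \eqref{E:Y}.

Given $x\in B_X$, choose $b_n\in B_{A_n}$ with $\|x-b_n\|\le\theta^{2n+2}$, and
set
\[
a_0=b_0,\qquad a_n=\theta^{-n}(b_n-b_{n-1})\quad(n\ge1).
\]
Then $a_n\in A_n$, and $\|a_n\|\le2\theta^n\le1$ for $n\ge1$. So $a\in B_W$ and
$Ta=\lim b_n=x$. We have shown that $B_X\subset T(B_W)$.

The operator $\widetilde T:Y\to C(\Delta)$ induced by $T$ is injective, has norm
at most $(1-\theta)^{-1}$, and satisfies $B_X\subset\widetilde T(B_Y)$. Hence
$\phi=\widetilde T^{-1}|_X$ is a well defined linear map of $X$ into $Y$, and
\[
(1-\theta)\|x\|\le\|\phi(x)\|\le\|x\|\qquad(x\in X).
\]
In particular $Y$ is infinite dimensional, so $Y^*$ is isomorphic to $\ell_1$ by
Proposition~\ref{P:dual}. This proves Theorem~A.\qed

\medskip

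The space $W$ is $C_0(K)$, where $K$ is the topological disjoint union of the
$K_n$. It is therefore a hyperplane, and so isomorphic to a quotient, of
$C(K\cup\{\infty\})$. Taking $\theta$ small, we obtain a more precise statement.

\begin{thm}\label{T:precise}
Let $X^*$ be separable and $\vp>0$. Then $X$ is $(1+\vp)$-isomorphic to a
subspace of a space $Y$ such that
\begin{enumerate}
\item[a)] $Y^*$ is $(2+\vp)$-isomorphic to $\ell_1$;
\item[b)] $Y$ is isomorphic to a quotient of $C(L)$ for a countable compact
metric space $L$.
\end{enumerate}
\end{thm}

\begin{rems}
A space whose dual has a basis has a shrinking basis \cite{JRZ}. So the theorem
of \cite{Z2} is here a consequence of Theorem~A.

With $X=\ell_2$, part b) gives a quotient of $C(L)$, $L$ countable, which is not
$c_0$-saturated. This answers negatively the general form of
\cite[Problem 4]{O}. We make no claim about the special case $C(\omega^\omega)$.

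The construction in \cite{FOS} gives the constant $2$ in a), and an embedding
which respects a given FDD of $X$. These supplements are not part of
Theorems~A--C, and we do not reprove them.
\end{rems}

\section{The proof of Theorems B and C}\label{S:5}

A nonreflexive quotient of a $C(K)$ space contains $c_0$ \cite{Pe}, so
Theorems~B and~C require a second construction. As in \cite{FOS}, we impose
lower estimates on sequences which stay away from $X$. We do this by a
pull-back (see \cite{CG}), so that only the statement of Theorem~A is needed.

A family $\cF$ of finite subsets of $\N$ is {\em regular} if it contains the
singletons, is closed under taking subsets, has no infinite strictly increasing
chain, and is spreading. The last condition means that
$\{n_1<\dots<n_k\}\in\cF$ whenever $\{i_1<\dots<i_k\}\in\cF$ and $n_j\ge i_j$
for all $j$. Nonzero vectors $x_1,x_2,\dots$ form a {\em skipped block sequence}
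of an FDD $(E_n)$ if $x_i\in\bigoplus_{m_{i-1}<n<m_i}E_n$ for some integers
$0=m_0<m_1<\cdots$.

\begin{prop}\label{P:E}
For every regular family $\cF$ there are a Banach space $E$ with an FDD and a
surjective operator $\pi:E\to C[0,1]$, $\|\pi\|\le1$, with the following
properties.
\begin{enumerate}
\item[a)] For every skipped block sequence $(x_i)$, every $I\in\cF$ and all
scalars $a_i$,
\[
\Big\|\sum_{i\in I}a_ix_i\Big\|\ge\frac18\sum_{i\in I}|a_i|\,\|x_i\|.
\]
\item[b)] The dual of $N=\ker\pi$ is isomorphic to $\ell_1$.
\end{enumerate}
\end{prop}

The space $E$ is a Bourgain--Delbaen space in the style of \cite{AH}, with a
single weight, and estimate \eqref{E:BD} below is the usual one from
\cite{BD,AH}. Quotient maps obtained by keeping some of the coordinates of such
a space appear in \cite{AM}. The treatment of weak$^*$ limits in the proof of b)
is modeled on \cite[Proposition 2.1]{A}.

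\begin{proof}
Let $(\varphi_n)$ be the Faber--Schauder basis of $C[0,1]$ and $(t_n)$ its dense
sequence of nodes. Thus $\varphi_n(t_n)=1$, $\varphi_n(t_j)=0$ for $j<n$, and
\begin{equation}\label{E:FS}
\|w\|=\max_{j\le m}|w(t_j)|\qquad\text{for }w\in\spa(\varphi_1,\dots,\varphi_m).
\end{equation}

\smallskip\noindent{\em The construction.}
Define finite sets $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots$ recursively.
The elements of $\Gamma_n\setminus\Gamma_{n-1}$, said to have {\em rank} $n$,
are the integer $n$ and all {\em strings}
$\gamma=((n_i,\sigma_i,\eta_i))_{i=1}^k$, $k\ge1$, such that
\[
n_1<\dots<n_k=n,\qquad\{n_1,\dots,n_k\}\in\cF,\qquad\sigma_i=\pm1,\qquad
\eta_i\in\Gamma_{n_i-1}.
\]
The first $i$ terms of $\gamma$ form a string $\gamma|i$ of rank $n_i$. We put
$n_0=0$ and $\Gamma=\bigcup_n\Gamma_n$.

For $x\in c_{00}(\Gamma)$ let $P_mx$ be the restriction of $x$ to $\Gamma_m$,
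and let $\pi x=\sum_nx(n)\varphi_n$. By recursion on the rank define, for
integers $n$ and strings $\gamma$,
\begin{equation}\label{E:f}
f_n(x)=(\pi x)(t_n),\qquad
f_\gamma(x)=\sum_{i=1}^k\Big(x(\gamma|i)+
\frac{\sigma_i}4f_{\eta_i}(x-P_{n_{i-1}}x)\Big).
\end{equation}
The empty string is not in $\Gamma$, but we give it rank $0$ and put
$f_\emptyset=0$.

If $\gamma\in\Gamma$ has rank $n$, then by induction $f_\gamma(x)-x(\gamma)$
depends only on $P_{n-1}x$. This triangularity has two consequences.
\begin{enumerate}
\item[(i)] The numbers $f_\gamma(x)$, $\gamma\in\Gamma_m$, depend only on
$P_mx$. They determine $P_mx$, and they can be prescribed arbitrarily.
\item[(ii)] The $i$-th summand in \eqref{E:f} depends only on
$(P_{n_i}-P_{n_{i-1}})x$.
\end{enumerate}
Put $|x|_m=\max_{\eta\in\Gamma_m}|f_\eta(x)|$ and $|x|_0=0$. We claim that
\begin{equation}\label{E:BD}
|f_\gamma(P_mx)|\le2|x|_m\qquad(\gamma\in\Gamma,\ m\ge0).
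\end{equation}
We use induction on $\rk\gamma$, for all $m$ at once. The claim follows from (i)
if $\rk\gamma\le m$, and from \eqref{E:FS} if $\gamma$ is an integer. Otherwise
$\gamma$ is a string of length $k$, say, and $(P_mx)(\gamma)=0$. With
$\xi=\gamma|(k-1)$ and $p=\rk\xi$ we get
\[
f_\gamma(P_mx)=f_\xi(P_mx)+\frac{\sigma_k}4f_{\eta_k}(P_mx-P_pP_mx).
\]
If $m\le p$, the second term vanishes and the induction hypothesis applies to
the first. If $p<m$, the first term has modulus at most $|x|_m$ by (i), and the
second has modulus at most $\frac14(2|x|_m+2|x|_p)\le|x|_m$. This proves
\eqref{E:BD}.

It follows that $\|x\|=\sup_{\gamma\in\Gamma}|f_\gamma(x)|$ is a norm on
$c_{00}(\Gamma)$, and that
\begin{equation}\label{E:P}
\|P_mx\|\le2|x|_m\le2\|x\|.
\end{equation}
Let $E$ be the completion. The spaces $E_n=(P_n-P_{n-1})E$ form an FDD of $E$.
Since the nodes are dense, $\pi$ extends to $E$ with $\|\pi\|\le1$.

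Let $w\in\spa(\varphi_1,\dots,\varphi_m)$. By (i) there is $x=P_mx$ with
$f_j(x)=w(t_j)$ for $j\le m$ and $f_\gamma(x)=0$ for the strings
$\gamma\in\Gamma_m$. Then $\pi x=w$ and $\|x\|\le2\|w\|$. Such $w$ form a dense
linear subspace of $C[0,1]$, so $\pi$ is onto.

\smallskip\noindent{\em Proof of} a).
Let $(m_i)$ be as in the definition of a skipped block sequence, and let
$I=\{i_1<\dots<i_k\}\in\cF$. Put $n_j=m_{i_j}$, $y_j=a_{i_j}x_{i_j}$ and
$y=\sum_jy_j$. By \eqref{E:P} there are $\eta_j\in\Gamma_{n_j-1}$ and
$\sigma_j=\pm1$ with $\sigma_jf_{\eta_j}(y_j)\ge\|y_j\|/2$. As $n_j\ge i_j$ and
$\cF$ is spreading, $\gamma=((n_j,\sigma_j,\eta_j))_{j=1}^k$ is a string. The
vector $y$ vanishes on the elements of rank $n_j$, and
$(P_{n_j}-P_{n_{j-1}})y=y_j$. So (ii) gives
\[
\|y\|\ge f_\gamma(y)=\frac14\sum_j\sigma_jf_{\eta_j}(y_j)\ge
\frac18\sum_j\|y_j\|.
\]

\smallskip\noindent{\em Proof of} b).
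Since $(\varphi_n)$ is a basis, $N=\{x\in E:x(n)=0\text{ for all }n\in\N\}$.
Hence $(E_n\cap N)_{n\ge2}$ is an FDD of $N$. Let $g_\gamma=f_\gamma|_N$, so that
$g_n=0$ for integers $n$. By (i) and \eqref{E:P}, the $g_\gamma$ indexed by the
strings in $\Gamma_m$ take any prescribed values $\pm1$ at some $x\in N$ with
$\|x\|\le2$. Thus the $g_\gamma$ indexed by all strings are equivalent to the
unit vector basis of $\ell_1$. By (i), their span contains every functional on
$N$ which factors through some $P_m$. It remains to show that the FDD of $N$ is
shrinking, that is, that every bounded block sequence $(x_j)$ in $N$ is weakly
null.

Let $D\subset B_{N^*}$ be the weak$^*$ closure of $\{g_\gamma:\gamma\in\Gamma\}$,
a compact metrizable space, and let
\[
\lambda=\sup_{g\in D}\ \limsup_j|g(x_j)|<\infty .
\]
Take $0\ne g\in D$ and strings $\gamma_l$ with $g_{\gamma_l}\to g$ weak$^*$.
Consider the strings, the empty one included, which are initial segments of
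$\gamma_l$ for infinitely many $l$. Since $\cF$ has no infinite increasing
chain, there is a maximal one, $\xi$.

If $\gamma_l=\xi$ infinitely often, then $g=g_\xi$ and $g(x_j)=0$ for large $j$.
Otherwise, after passing to a subsequence, each $\gamma_l$ begins with $\xi$
followed by a term $(r_l,\sigma,\zeta_l)$, where $\sigma$ is fixed and
$g_{\zeta_l}$ converges weak$^*$ to some $g'\in D$. By maximality of $\xi$, none
of these terms occurs infinitely often. The sets $\Gamma_n$ are finite, so
$r_l\to\infty$. Let $j$ be so large that $P_{\rk\xi}\,x_j=0$. For large $l$ we
have $x_j=P_{r_l-1}x_j$, and then \eqref{E:f} and (ii) give
$g_{\gamma_l}(x_j)=\frac\sigma4g_{\zeta_l}(x_j)$. Hence
$g(x_j)=\frac\sigma4g'(x_j)$.

In both cases $\limsup_j|g(x_j)|\le\lambda/4$. Therefore $\lambda\le\lambda/4$,
and $\lambda=0$. Now $N$ embeds isometrically into $C(D)$, where $(x_j)$ is
bounded and tends to $0$ pointwise. By dominated convergence it is weakly null.
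\end{proof}

To choose $\cF$ we use the $\ell_1$-index of Bourgain \cite{B}. On a tree of
finite sequences without infinite branches, define
$\rho(v)=\sup\{\rho(w)+1:w\text{ properly extends }v\}$, and call
$\rho(\emptyset)$ the {\em order} of the tree. A countable tree of this kind has
countable order. If one such tree maps into another so that proper extensions
are preserved, then the order of the first is at most that of the second. A
regular family is a tree of increasing sequences. For $\alpha<\omega_1$, the
Schreier family $\mathcal S_\alpha$ is regular and has order $\omega^\alpha$
\cite{AA}.

\begin{lem}\label{L:sub}
Let $U$ be a separable space not containing $\ell_1$. For a suitable regular
family $\cF$, the space $E$ of Proposition~\ref{P:E} has the following
properties.
\begin{enumerate}
\item[a)] $E$ and $U$ are totally incomparable.
\item[b)] Every infinite dimensional subspace of $E$ with separable dual has an
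infinite dimensional reflexive subspace.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_0$ be a countable dense subset of $B_U$. For $m\in\N$ let $\cT_m$ be the
tree of finite sequences $(u_i)$ in $U_0$ such that
$\|\sum a_iu_i\|\ge\frac1m\sum|a_i|$ for all scalars $a_i$. An infinite branch
would span a copy of $\ell_1$, so there is none, and $\cT_m$ has countable
order. Choose a regular $\cF$ whose order is infinite and exceeds that of every
$\cT_m$.

a) By a gliding hump argument, every infinite dimensional subspace of $E$
contains a sequence equivalent to a normalized skipped block sequence. If such a
subspace embeds into $U$, then Proposition~\ref{P:E}\,a) yields $m\in\N$ and
$(u_i)\subset B_U$ with
\[
\Big\|\sum_{i\in I}a_iu_i\Big\|\ge\frac2m\sum_{i\in I}|a_i|
\qquad\text{for all }I\in\cF\text{ and all scalars }a_i .
\]
Pick $u_i'\in U_0$ with $\|u_i-u_i'\|\le1/m$. Then $I\mapsto(u_i')_{i\in I}$
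maps $\cF$ into $\cT_m$ and preserves proper extensions. This contradicts the
choice of $\cF$.

b) An infinite dimensional space with separable dual contains a normalized
shrinking basic sequence \cite[Section 1.b]{LT}. Such a sequence in $E$ is
weakly null, so it has a subsequence equivalent to a skipped block sequence
$(x_i)$, which is again shrinking. By James's theorem, $(x_i)$ spans a reflexive
space if it is also boundedly complete.

Suppose that the sums $s_r=\sum_{i\le r}a_ix_i$ satisfy $\|s_r\|\le C$ but do
not converge. Then there are $\delta>0$ and $r_0<r_1<\cdots$ such that the
vectors $y_j=s_{r_j}-s_{r_{j-1}}$ have norm at least $\delta$. They form a
skipped block sequence. Having infinite order, $\cF$ contains sets of every
finite size $k$, and being spreading, it contains an interval $I$ of size $k$.
Hence $k\delta/8\le\|\sum_{j\in I}y_j\|\le2C$ for all $k$, which is impossible.
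\end{proof}

\begin{proof}[Proof of Theorems B and C]
If no space $U$ is given, let $U=\{0\}$. Take $E$, $\pi$ and $N$ from
Proposition~\ref{P:E}, with $\cF$ as in Lemma~\ref{L:sub}. In both theorems
$X^*$ is separable, so by Theorem~A we may assume that $X\subset Y$ with $Y^*$
isomorphic to $\ell_1$. Let $Q:Y\to C[0,1]$ be the quotient map onto $Y/X$
followed by an isometric embedding, and put
\[
Z=\{(y,e)\in Y\oplus_\infty E:Qy=\pi e\}.
\]
We identify $X$ with the subspace $X\oplus\{0\}$ of $Z$.

Since $\pi$ is onto, $(y,e)\mapsto y$ maps $Z$ onto $Y$, and its kernel is
$\{0\}\oplus N$. Thus $Z^*$ has a subspace isomorphic to $Y^*$ with quotient
$N^*$. Both are isomorphic to $\ell_1$. By the lifting property of $\ell_1$, the
space $Z^*$ is isomorphic to $\ell_1\oplus\ell_1$, and so to $\ell_1$. In
particular $Z$ is an $\cL_\infty$ space.

For $z=(y,e)\in Z$ we have $\dist(y,X)=\|\pi e\|\le\|e\|$, and so
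$\dist(z,X)=\|e\|$. Hence $Z/X$ is isometric to a subspace of $E$.

Let $H$ be an infinite dimensional subspace of $Z$. We claim that $H$ has an
infinite dimensional subspace $H_0$ which embeds into $E$ or into $X$. The first
alternative holds if the quotient map $Z\to Z/X$ is an isomorphism on some
finite codimensional subspace of $H$. If it is not, Mazur's construction gives a
normalized basic sequence $(z_i)$ in $H$ with $\dist(z_i,X)<2^{-i}$. A tail of
$(z_i)$ is then equivalent to a sequence in $X$, which proves the claim.

Both $X$ and $E$ are totally incomparable with $U$. So $H_0$, and therefore $H$,
does not embed into $U$. This proves Theorem~B.

Suppose now that $X$ is reflexive. If $H_0$ embeds into $X$, it is reflexive. If
$H_0$ embeds into $E$, then Lemma~\ref{L:sub}\,b) applies, because $H_0^*$ is a
quotient of the separable space $Z^*$. In either case $H$ has an infinite
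dimensional reflexive subspace. So the same space $Z$ proves Theorem~C.
\end{proof}

\begin{thebibliography}{DFJP}

\bibitem[A]{A} D.~Alspach, {\em The dual of the Bourgain--Delbaen space},
Israel J. Math. {\bf 117} (2000), 239--259.

\bibitem[AA]{AA} D.~Alspach and S.~Argyros, {\em Complexity of weakly null
sequences}, Dissertationes Math. {\bf 321} (1992).

\bibitem[AH]{AH} S.~Argyros and R.~Haydon, {\em A hereditarily indecomposable
$\cL_\infty$-space that solves the scalar-plus-compact problem}, Acta Math.
{\bf 206} (2011), 1--54.

\bibitem[AM]{AM} S.~Argyros and P.~Motakis, {\em The scalar-plus-compact
property in spaces without reflexive subspaces}, Trans. Amer. Math. Soc.
{\bf 371} (2019), 1887--1924.

\bibitem[B]{B} J.~Bourgain, {\em On convergent sequences of continuous
functions}, Bull. Soc. Math. Belg. S\'er. B {\bf 32} (1980), 235--249.

\bibitem[BD]{BD} J.~Bourgain and F.~Delbaen, {\em A class of special
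$\cL_\infty$ spaces}, Acta Math. {\bf 145} (1980), 155--176.

\bibitem[CG]{CG} J.~M.~F.~Castillo and M.~Gonz\'alez, {\em Three-space problems
in Banach space theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem[CL]{CL} \'A.~Cs\'asz\'ar and M.~Laczkovich, {\em Discrete and equal
convergence}, Studia Sci. Math. Hungar. {\bf 10} (1975), 463--472.

\bibitem[CD]{CD} M.~C\'uth and M.~Doucha, {\em Lipschitz-free spaces over
ultrametric spaces}, Mediterr. J. Math. {\bf 13} (2016), 1893--1906.

\bibitem[DFJP]{DFJP} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and
A.~Pe\l czy\'nski, {\em Factoring weakly compact operators}, J. Funct. Anal.
{\bf 17} (1974), 311--327.

\bibitem[FOS]{FOS} D.~Freeman, E.~Odell and Th.~Schlumprecht, {\em The
universality of $\ell_1$ as a dual space}, Math. Ann. {\bf 351} (2011),
149--186; arXiv:0904.0462.

\bibitem[GMS]{GMS} N.~Ghoussoub, B.~Maurey and W.~Schachermayer, {\em Slicings,
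selections and their applications}, Canad. J. Math. {\bf 44} (1992), 483--504.

\bibitem[HSZ]{HSZ} P.~H\'ajek, Th.~Schlumprecht and A.~Zs\'ak,
{\em Generalization of a theorem of Zippin}, arXiv:1705.10663.

\bibitem[JRZ]{JRZ} W.~B.~Johnson, H.~P.~Rosenthal and M.~Zippin, {\em On bases,
finite dimensional decompositions and weaker structures in Banach spaces},
Israel J. Math. {\bf 9} (1971), 488--506.

\bibitem[K]{K} N.~J.~Kalton, {\em Spaces of Lipschitz and H\"older functions and
their applications}, Collect. Math. {\bf 55} (2004), 171--217.

\bibitem[LR]{LR} J.~Lindenstrauss and H.~P.~Rosenthal, {\em The $\cL_p$ spaces},
Israel J. Math. {\bf 7} (1969), 325--349.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach
spaces I}, Springer, 1977.

\bibitem[O]{O} E.~Odell, {\em On quotients of Banach spaces having shrinking
unconditional bases}, Illinois J. Math. {\bf 36} (1992), 681--695.

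\bibitem[Pe]{Pe} A.~Pe\l czy\'nski, {\em Banach spaces on which every
unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci.
S\'er. Sci. Math. Astronom. Phys. {\bf 10} (1962), 641--648.

\bibitem[Pi]{Pi} A.~Pietsch, {\em Approximation spaces}, J. Approx. Theory
{\bf 32} (1981), 115--134.

\bibitem[S]{S} Th.~Schlumprecht, {\em On Zippin's embedding theorem of Banach
spaces into Banach spaces with bases}, Adv. Math. {\bf 274} (2015), 833--880.

\bibitem[Z1]{Z1} M.~Zippin, {\em The separable extension problem}, Israel J.
Math. {\bf 26} (1977), 372--387.

\bibitem[Z2]{Z2} M.~Zippin, {\em Banach spaces with separable duals}, Trans.
Amer. Math. Soc. {\bf 310} (1988), 371--379.

\end{thebibliography}

\end{document}
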